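\documentclass[aps,pra,10pt,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\stmt}[1]{\par\medskip\noindent\textbf{#1}: }
\newcommand{\pf}[1][Proof]{\par\smallskip\noindent\textit{#1}: }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{A dimension-free remainder in the polygamy of entanglement of purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagchi and Pati showed that the entanglement of purification and its regularization are polygamous on tripartite pure states. We add a remainder to both inequalities. Let $G$ be minus the logarithm of the best fidelity with which one copy of the state can be prepared from bipartite sources by local operations. We prove that $E_p(A:B)+E_p(A:C)\geq E_p(A:BC)+G/2$ and $E_p^\infty(A:B)+E_p^\infty(A:C)\geq E_p^\infty(A:BC)+G/100$. In the second inequality the remainder is still a single-copy quantity. The constants do not depend on the dimensions, and no other power of $G$ is possible. It follows that regularized polygamy is saturated only by products of bipartite pure states, and that only their marginals have $E_p^\infty$ equal to half the mutual information. We also give a closed-form additive remainder, which is exact for all qubit stabilizer states, and derive consequences for mixed states and for dense coding.
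\end{abstract}

\maketitle

\section{Introduction}

The correlations that one party shares with two others are constrained by the state of the whole system. The form of the constraint depends on how correlation is measured. In a tripartite pure state the quantum mutual information is shared exactly, $I(A:B)+I(A:C)=I(A:BC)$. This identity holds for three Bell pairs and for a GHZ state alike, so it says nothing about whether the entanglement is tripartite.

A second measure of total correlation is the entanglement of purification $E_p$ of Terhal {\it et al.}~\cite{Terhal}. Its regularization $E_p^\infty$ is the entanglement cost of a state when only sublinear communication is allowed. Bagchi and Pati~\cite{BP} proved that every tripartite pure state obeys
\begin{equation}\label{poly}
E_p(A:B)+E_p(A:C)\geq E_p(A:BC),
\end{equation}
and that the same holds for $E_p^\infty$. Their proof uses the bound $E_p\geq I/2$. Zou {\it et al.}~\cite{Zou} later showed that $E_p(A:B)=I(A:B)/2$ exactly when the purification is a triangle state, that is, a product of bipartite pure states. This settles the equality case of Eq.~(\ref{poly}) for one copy.

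That theorem gives no estimate of the gap, and it does not pass to the many-copy limit. The distinction is real, since $E_p^\infty$ can be smaller than $E_p$. This was found numerically by Chen and Winter~\cite{Chen} and proved by Baghali Khanian and Negari~\cite{KN}, who dispute an earlier proof~\cite{Krohn}. Other lower bounds on $E_p^\infty$ are known. They include the additive measures $E_Q$ and $E_R$ of Levin and Smith~\cite{LS}, which are infima over extensions, and half the R\'enyi reflected entropy of integer order $n\geq2$~\cite{AFLR}. The latter bound fails at order one~\cite{Couch}. To our knowledge, none of these has been shown to determine the equality case of regularized polygamy or to make it stable.

In this paper we bound the gap in Eq.~(\ref{poly}) from below by the genuine network entanglement~\cite{Navascues,Kraft} of the state. Let $F$ be the best fidelity with which the state can be prepared from three bipartite sources without communication. We show that the gap is at least $-\frac12\log F$ for $E_p$ and at least $-\frac1{100}\log F$ for $E_p^\infty$. The second bound is the main result. It does not follow by regularizing the first, because $-\log F$ is subadditive and the limit could be smaller. Its proof turns an economical purification of many copies into a network protocol for a single copy.

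Sections II and III fix the definitions. Section IV proves the lower bounds on $E_p$ and $E_p^\infty$. Section V contains the polygamy inequalities, their equality case, examples and the extension to mixed states. Section VI treats dense coding, and Section VII concludes.

\section{Monogamy and polygamy of correlations}

For a bipartite correlation measure $Q$ and a tripartite state, we call $Q(A:B)+Q(A:C)-Q(A:BC)$ the polygamy gap. Following Ref.~\cite{BP}, we say that $Q$ is polygamous on the state when this gap is non-negative, and monogamous when it is non-positive.

All systems are finite dimensional and $\log$ has base two. We write $\|\cdot\|_p$ for the Schatten norms and $\Gamma$ for the transpose on the second tensor factor. For a state $\rho$ and an operator $M\geq0$, not necessarily normalized, $D(\rho\|M)=\Tr\rho(\log\rho-\log M)$. This is $+\infty$ unless the support of $M$ contains that of $\rho$. The quantities we study are invariant under local isometries, so we restrict each single system to the support of its marginal.

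\section{Measures of total correlation and network entanglement}

\subsection{Entanglement of purification}

Let $\ket\psi_{ABC}$ purify $\rho_{AB}$. Then $E_p(A:B)$ is the minimum of $S(AA')$ in the state $V\ket\psi$ over isometries $V:C\to A'B'$. The minimum is attained, and $E_p(A:B)\leq S(A)$ with equality for pure $\rho_{AB}$~\cite{Terhal}. The regularization is $E_p^\infty(A:B)=\lim_n E_p(\rho_{AB}^{\otimes n})/n\leq E_p(A:B)$. With $I(A:B)=S(A)+S(B)-S(AB)$, define the non-negative numbers
\[
g(A:B)=2E_p(A:B)-I(A:B),\qquad g^\infty(A:B)=2E_p^\infty(A:B)-I(A:B).
\]
A pure state has $I(A:B)+I(A:C)=2S(A)$. Its polygamy gaps for $E_p$ and $E_p^\infty$ are therefore
\begin{equation}\label{gaps}
\tfrac12\,[g(A:B)+g(A:C)]\qquad\text{and}\qquad\tfrac12\,[g^\infty(A:B)+g^\infty(A:C)].
\end{equation}

\subsection{Network entanglement}

A pure state is a \emph{triangle state} if, up to local isometries, it has the form $\ket\alpha_{A_1B_2}\ket\beta_{B_1C_2}\ket\zeta_{C_1A_2}$. A \emph{network state} is the result of applying one local channel at each party to a triangle state of any finite dimension~\cite{Navascues,Kraft}. We put
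\[
F(\psi)=\sup_{\eta\ \text{network}}\bra\psi\eta\ket\psi,\qquad G(\psi)=-\log F(\psi).
\]
Mixed sources and shared randomness do not increase $F$. Other measures of network entanglement are discussed in Ref.~\cite{Xu}.

Every contraction is a Kraus operator of some channel. Suppose that local contractions take a triangle state to an unnormalized vector $\ket\Xi$ on $ABC$ and some discarded systems. Then, for every unit vector $\ket\chi$ on the discarded systems,
\begin{equation}\label{overlap}
\big|(\bra\psi\otimes\bra\chi)\ket\Xi\big|\leq\sqrt{F(\psi)}.
\end{equation}

\section{Entanglement of purification and network entanglement: Lower bounds}

Throughout this section $\ket\psi_{ABC}$ is a fixed pure state, and $\ket\Omega=\sum_k\ket{kk}$.

\subsection{One copy}

The single-copy bound uses the three-lines theorem in the manner of Wilde's proof of recoverability inequalities~\cite{Wilde}.

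\stmt{Proposition 1} $G(\psi)\leq2g(A:B)$.

\pf Let $\ket\Psi=V\ket\psi$ be an optimal purification. With powers taken on supports, define
\[
L_A(z)=\rho_{A'}^{z}\rho_A^{-z}\rho_{AA'}^{z},\qquad L_B(z)=\rho_{B'}^{z}\rho_B^{-z}\rho_{BB'}^{z},\qquad
\varphi(z)=\bra\Psi L_A(z)\otimes L_B(z)\ket\Psi .
\]
The function $\varphi$ is analytic and bounded on $0\leq\operatorname{Re}z\leq\frac12$, with $\varphi(0)=1$ and $|\varphi(it)|\leq1$.

For $\operatorname{Re}z=\frac12$ consider the following protocol. Alice and Bob share $\ket\Psi$ across $AA':BB'$. Alice and Charlie share the unit vector $(1\otimes\rho_{A'}^z)\ket\Omega_{\bar XX}$, where $\bar X$ and $X$ are copies of $A'$. Alice applies
\[
K=\rho_A^{-z}\,\bra\Omega_{A'\bar X}\,\rho_{AA'}^z ,
\]
which is a contraction because $KK^\dagger=1_A$. This applies $L_A(z)$ to $\ket\Psi$ and transfers $A'$ to Charlie. Bob proceeds likewise, and Charlie applies $V^\dagger$. Equation~(\ref{overlap}) gives $|\varphi(z)|\leq\sqrt F$.

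By the three-lines theorem, $|\varphi(\theta)|\leq F^\theta$ for $0\leq\theta\leq\frac12$. Differentiating at $\theta=0$, we obtain
\[
G\leq[S(A')+S(AA')-S(A)]+[S(B')+S(BB')-S(B)].
\]
Since $\Psi$ is pure, the two brackets equal $g(A:B)-I(A:B'|A')$ and $g(A:B)-I(B:A'|B')$. Strong subadditivity completes the proof.\done

\subsection{Many copies}

For a bipartite state define
\begin{equation}\label{Z}
Z(A:C)=\Big\|\big[(\rho_A\otimes\rho_C)^{1/4}\sqrt{\rho_{AC}}\,(\rho_A\otimes\rho_C)^{1/4}\big]^\Gamma\Big\|_1 .
\end{equation}
This number is multiplicative on tensor products. It is at most one, by Eq.~(\ref{order}) below.

\stmt{Proposition 2} Let $\gamma=g^\infty(A:B)$. Then
\[
G(\psi)\leq\min\{100\gamma,\ 6\gamma+24\},\qquad \min\{Z(A:C),Z(B:C)\}\geq2^{-\gamma/2}.
\]

The proof has four lemmas. Lemma 1 describes a family of network protocols, in which Alice and Bob each choose an operator and Charlie chooses a channel. Lemma 2 supplies the channel. Lemmas 3 and 4 supply the operators.

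\medskip\noindent\textit{Notation.} On $AC$ put
\[
\rho=\rho_{AC},\qquad x=\sqrt\rho,\qquad\sigma=\rho_A\otimes\rho_C,\qquad h=\rho_A^{-1}\otimes\rho_C,\qquad M^{(t)}=h^{it}Mh^{-it},
\]
and introduce the norms
\[
\|M\|_+=\|(\sigma^{-1/4}M\sigma^{-1/4})^\Gamma\|_\infty,\qquad\|M\|_-=\|(\sigma^{1/4}M\sigma^{1/4})^\Gamma\|_1 .
\]
They are dual under the pairing $\Tr MN$, and remain so when restricted to Hermitian operators. Both are invariant under $M\mapsto M^{(t)}$, since $h^{it}$ is a local unitary commuting with $\sigma$. We have $\|M\|_-=\|(\sigma^\Gamma)^{1/4}M^\Gamma(\sigma^\Gamma)^{1/4}\|_1$, where $\sigma^\Gamma$ is a state. H\"older's inequality and duality thus give
\begin{equation}\label{order}
\|M\|_-\leq\|M\|_2\leq\|M\|_+ .
\end{equation}
Note that $Z(A:C)=\|x\|_-$ and $\|x\|_2=1$.

The same objects are defined on $BC$. As $\gamma$ is symmetric in $A$ and $B$, every statement about $AC$ has a counterpart on $BC$. When both pairs occur, the subscripts $1$ and $2$ refer to $AC$ and $BC$.

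Let $X$ and $Y$ be copies of $C$. For operators $\omega_1$ on $AX$ and $\omega_2$ on $BY$, and a channel $\Lambda:XY\to C$, define
\[
f_\Lambda(\omega_1,\omega_2)=\bra\psi(\id_{AB}\otimes\Lambda)\big(h_1^{1/4}\omega_1h_1^{1/4}\otimes h_2^{1/4}\omega_2h_2^{1/4}\big)\ket\psi .
\]

\stmt{Lemma 1} For all $\omega_1$, $\omega_2$ and $\Lambda$,
\[
\text{(a)}\quad|f_\Lambda(\omega_1,\omega_2)|\leq\sqrt F\,\|\omega_1\|_+\|\omega_2\|_+,\qquad\quad
\text{(b)}\quad|f_\Lambda(\omega_1,\omega_2)|\leq\|\omega_1\|_2\|\omega_2\|_2 .
\]

\pf (a) We may assume $\|\omega_i\|_+=1$. Put $W_i=\sigma_i^{-1/4}\omega_i\sigma_i^{-1/4}$, so that $W_i^\Gamma$ is a contraction. Let $W=W_1\otimes W_2$, let $s=\rho_C\otimes\rho_C$ act on $XY$, and let $K_e$ be Kraus operators of $\Lambda$. Then
\begin{equation}\label{kraus}
f_\Lambda(\omega_1,\omega_2)=\sum_e\bra\psi K_es^{1/2}Ws^{1/2}K_e^\dagger\ket\psi .
\end{equation}
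Alice and Bob share a copy $\sum_c\ket{\psi_c}_{AB}\ket c_{C_0}$ of $\ket\psi$, with $C_0$ held by Alice. Each of them also shares $(1\otimes\rho_C^{1/2})\ket\Omega$ with Charlie, on $\bar XX$ and $\bar YY$ respectively. Alice applies $W_1^\Gamma$ to $A\bar X$ and Bob applies $W_2^\Gamma$ to $B\bar Y$. Charlie applies the isometry $\sum_eK_e\otimes\ket e$ to $XY$. Using $(M^T\otimes1)\ket\Omega=(1\otimes M)\ket\Omega$, the result is
\[
\ket\Xi=\sum_{c,k,e}\big(K_es^{1/2}W\ket{\psi_c}_{AB}\ket k_{XY}\big)\otimes\ket c_{C_0}\ket k_{\bar X\bar Y}\ket e .
\]
Define $\chi$ by $\langle\chi|c,k,e\rangle=\bra ks^{1/2}K_e^\dagger\ket c$. Its squared norm is $\Tr\Lambda(s)=1$. The overlap $(\bra\psi\otimes\bra\chi)\ket\Xi$ is the right side of Eq.~(\ref{kraus}), so Eq.~(\ref{overlap}) proves (a).

(b) Let $\Theta=(\id\otimes\Lambda^\dagger)(\ket\psi\bra\psi)\geq0$. The operator $\Tr_B[\rho_B^{-1}\ket\psi\bra\psi]$ is a projector, and $\Lambda^\dagger$ is unital and completely positive. Hence $\Tr_{BY}[\Theta h_2]\leq1$, and similarly $\Tr_{AX}[\Theta h_1]\leq1$. By the Cauchy--Schwarz inequality,
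\[
\big|\Tr\Theta(\omega_1\otimes h_2^{1/2})(h_1^{1/2}\otimes\omega_2)\big|^2
\leq\Tr\Theta(\omega_1\omega_1^\dagger\otimes h_2)\;\Tr\Theta(h_1\otimes\omega_2^\dagger\omega_2)\leq\|\omega_1\|_2^2\|\omega_2\|_2^2 .
\]
The same final bound holds with the two bracketed factors in the opposite order. Imaginary powers of $h_i$ only conjugate $\omega_i$ by a unitary. Therefore the function
\[
z\mapsto\Tr\Theta\big(h_1^{z/2}\omega_1h_1^{(1-z)/2}\otimes h_2^{(1-z)/2}\omega_2h_2^{z/2}\big)
\]
has modulus at most $\|\omega_1\|_2\|\omega_2\|_2$ on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$. Its value at $z=\frac12$ is $f_\Lambda(\omega_1,\omega_2)$, and the three-lines theorem proves (b).\done

\noindent\textit{An estimate on $n$ copies.} The next two lemmas share one calculation. Let $V_n:C^n\to A'B'$ give an optimal purification $\ket{\Psi_n}=V_n\ket\psi^{\otimes n}$ of $\rho_{AB}^{\otimes n}$. For $M>0$ on $AC$ and $k\in\{h,\sigma\}$, put
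\begin{equation}\label{Nn}
N_n=\lim_{T\to\infty}\frac1T\int_0^T\big(k^{1/4+it}Mk^{1/4-it}\big)^{\otimes n}dt,\qquad\widehat N_n=\Tr_{B'}V_nN_nV_n^\dagger .
\end{equation}
The average over $t$ is the pinching $\mathcal P$ onto the eigenspaces of $k^{\otimes n}$. Thus $N_n$ is the product of the commuting operators $(k^{\otimes n})^{1/2}$ and $\mathcal P(M^{\otimes n})$. The number $v_n$ of eigenspaces is polynomial in $n$, and $\mathcal P(M^{\otimes n})\geq M^{\otimes n}/v_n$~\cite{Hayashi}. Operator monotonicity of the logarithm gives
\[
\Tr\rho^{\otimes n}\log N_n\geq n\Tr\rho\,(\log M+\tfrac12\log k)-O(\log n).
\]
Data processing gives $D\big((\Psi_n)_{A^nA'}\|\widehat N_n\big)\leq D(\rho^{\otimes n}\|N_n)<\infty$. Since $S(\rho)=S(B)$, this reads
\[
\bra{\Psi_n}\log\widehat N_n\ket{\Psi_n}\geq-S(A^nA')+nS(B)+\Tr\rho^{\otimes n}\log N_n .
\]
Now $S(A^nA')/n\to\frac12[\gamma+S(A)+S(B)-S(C)]$ and $\Tr\rho\log M=-\frac12[S(B)+D(\rho\|M^2)]$. Also $\Tr\rho\log h=S(A)-S(C)$ and $\Tr\rho\log\sigma=-S(A)-S(C)$. Together these give
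\begin{equation}\label{many}
\liminf_{n\to\infty}\frac1n\bra{\Psi_n}\log\widehat N_n\ket{\Psi_n}\geq-\frac{\gamma+D(\rho\|M^2)}2-
\begin{cases}0,&k=h,\\ S(A),&k=\sigma.\end{cases}
\end{equation}

\stmt{Lemma 2} For $\omega_1,\omega_2\geq0$ let $q=\sup_{t_1,t_2,\Lambda}f_\Lambda(\omega_1^{(t_1)},\omega_2^{(t_2)})$. Then
\[
\log q\geq-\gamma-\tfrac12D(\rho_1\|\omega_1^2)-\tfrac12D(\rho_2\|\omega_2^2).
\]

\pf We may assume $\omega_i>0$. Indeed, adding $\epsilon1$ to $\omega_i$ does not increase the relative entropies, and $q$ is continuous in $\omega_i$ by Lemma 1(b).

We first recall why Charlie gains nothing from collective channels. This is the additivity of the conditional min-entropy~\cite{KRS}. Fix $P\geq0$ on $ABXY$. The map $K\mapsto\bra\psi KPK^\dagger\ket\psi$ is a positive semidefinite form on operators $K:XY\to C$. Let $H\geq0$ be its matrix. In terms of Choi operators $J$, semidefinite duality gives
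\[
\max_\Lambda\bra\psi(\id\otimes\Lambda)(P)\ket\psi=\max\{\Tr HJ:J\geq0,\ \Tr_CJ=1\}=\min\{\Tr Q:1_C\otimes Q\geq H\}.
\]
For $P^{\otimes n}$ and $\psi^{\otimes n}$ the matrix is $H^{\otimes n}$, and $1\otimes Q\geq H\geq0$ implies $(1\otimes Q)^{\otimes n}\geq H^{\otimes n}$. The $n$-copy maximum is therefore at most the $n$th power of the single-copy maximum.

Apply this to $P=\bigotimes_ih_i^{1/4}\omega_i^{(t_i)}h_i^{1/4}$ and average independently over $t_1$ and $t_2$. Let $N_{i,n}$ be given by Eq.~(\ref{Nn}) with $M=\omega_i$ and $k=h_i$. Every channel $\Lambda_n:X^nY^n\to C^n$ then satisfies
\[
\bra\psi^{\otimes n}(\id\otimes\Lambda_n)(N_{1,n}\otimes N_{2,n})\ket\psi^{\otimes n}\leq q^n .
\]
Choose $\Lambda_n$ as follows. Apply $V_n$ to $X^n$ and keep $A'$. Apply $V_n$ to $Y^n$ and keep $B'$. Then apply a channel $A'B'\to C^n$ that has $V_n^\dagger$ among its Kraus operators. Keeping only this Kraus term and using Jensen's inequality, we find
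\[
n\log q\geq\log\bra{\Psi_n}\widehat N_{1,n}\otimes\widehat N_{2,n}\ket{\Psi_n}
\geq\bra{\Psi_n}\log\widehat N_{1,n}\ket{\Psi_n}+\bra{\Psi_n}\log\widehat N_{2,n}\ket{\Psi_n}.
\]
Here $\widehat N_{1,n}$ acts on $A^nA'$, $\widehat N_{2,n}$ acts on $B^nB'$, and $\Psi_n$ lies in the support of their tensor product. Equation~(\ref{many}) with $k=h$ bounds each term.\done

The next lemma is a weighted form of the fact that the Rains bound~\cite{Rains} is at least the coherent information. Its last step follows the reduction-criterion argument of Ref.~\cite{PVP}.

\stmt{Lemma 3} If $\tau\geq0$ and $\|\tau\|_-\leq1$, then $D(\rho\|\tau^2)\geq-\gamma$.

\pf We may assume $\tau>0$. Otherwise replace it by $(1-\epsilon)\tau+\epsilon\sigma^{1/2}$, which obeys the same norm bound. This raises the relative entropy by at most $-2\log(1-\epsilon)$.

Take $M=\tau$ and $k=\sigma$ in Eq.~(\ref{Nn}). Since $\sigma^{it}$ is a local unitary, $\|N_n^\Gamma\|_1\leq1$. This trace norm is unchanged if the transpose is taken on $A^n$ instead. That transpose commutes with channels on $C^n$, so $\|\widehat N_n^\Gamma\|_1\leq1$ as well. Write $\widehat N_n^\Gamma=P_+-P_-$ with $P_\pm\geq0$ and $\Tr(P_++P_-)\leq1$.

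The maps $Q\mapsto(\Tr Q)1\pm Q^T$ are completely positive, their Choi operators being the identity plus or minus the swap. Hence
\[
\widehat N_n=P_+^\Gamma-P_-^\Gamma\leq\nu\otimes1_{A'},\qquad\nu=\Tr_{A'}(P_++P_-),\qquad\Tr\nu\leq1 .
\]
It follows that $\bra{\Psi_n}\log\widehat N_n\ket{\Psi_n}\leq\Tr\rho_A^{\otimes n}\log\nu\leq-nS(A)$. Comparison with Eq.~(\ref{many}) proves the claim.\done

We now pass from the unit ball of $\|\cdot\|_-$ to that of $\|\cdot\|_+$. The optimization used is of the kind that defines the measured relative entropy~\cite{BFT}. The point is to keep the loss due to noncommutativity independent of the dimension.

\stmt{Lemma 4} There is $\omega>0$ with $\|\omega\|_+\leq1$ and $D(\rho\|\omega^2)\leq2\gamma+12$.

\pf Let $\tilde\rho=\frac9{10}\rho+\frac1{10}\sigma>0$. Maximize $\Tr\tilde\rho\ln\omega$ over the compact convex set $\{\omega\geq0:\|\omega\|_+\leq1\}$, which contains $\sigma^{1/2}$. The maximizer $\omega$ is positive definite. The gradient at this point is
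\[
\tau_*=\int_0^\infty(\omega+v)^{-1}\tilde\rho\,(\omega+v)^{-1}dv>0,\qquad\Tr\tau_*\omega=1 .
\]
For any Hermitian $M$ with $\|M\|_+\leq1$, the operator $\omega+\lambda(M-\omega)$ is feasible for small $\lambda>0$. Optimality gives $\Tr\tau_*M\leq1$, so $\|\tau_*\|_-\leq1$. By Eq.~(\ref{order}), the operator $\tau=(\tau_*+x)/2$ also has $\|\tau\|_-\leq1$.

Write $x=\sum_jx_j\ket j\bra j$ with $x_j>0$. Fix $j$, and put $R=\omega/x_j$ and $T=2\tau/x_j$. We claim that
\begin{equation}\label{claim}
\bra j\log T\ket j\geq-\tfrac12\bra j\log R\ket j-2 .
\end{equation}
From $x\geq x_j\ket j\bra j$ and $\tilde\rho\geq\frac9{10}x_j^2\ket j\bra j$ we get, after rescaling $v$,
\begin{equation}\label{Tlower}
T\geq\ket j\bra j+\frac9{10}\int_0^\infty(R+v)^{-1}\ket j\bra j(R+v)^{-1}dv .
\end{equation}
We use the representation
\[
\bra j\ln T\ket j=\int_0^\infty\Big[\frac1{1+u}-\bra j(T+u)^{-1}\ket j\Big]du .
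\]
The integrand is non-negative because $T\geq\ket j\bra j$, so we may discard the range $u<1$. For $u\geq1$ set
\[
\delta=\frac1{4u^2},\qquad\ket y=\int_\delta^{e\delta}(R+v)^{-1}\ket j\,dv .
\]
The Cauchy--Schwarz inequality and Eq.~(\ref{Tlower}) give $\ket y\bra y\leq\frac{10}9(e-1)\delta\,T\leq2\delta\,T$. Equivalently, $\bra yT^{-1}\ket y\leq2\delta$. Moreover,
\[
\ket j-\ket y=\Big(\int_\delta^{e\delta}\frac R{R+v}\frac{dv}v\Big)\ket j ,
\]
and the function of $R$ in parentheses lies between $0$ and $R/(R+\delta)$. For any vectors $a$ and $b$,
\[
\bra{a+b}(T+u)^{-1}\ket{a+b}=\sup_w\big[2\operatorname{Re}\langle w|a+b\rangle-\bra w(T+u)\ket w\big]\leq\bra aT^{-1}\ket a+\frac{\|b\|^2}u .
\]
Taking $\ket a=\ket y$ and $\ket b=\ket j-\ket y$, we obtain
\[
\bra j(T+u)^{-1}\ket j\leq\frac1{2u^2}+\frac1u\bra j\Big(\frac{4Ru^2}{1+4Ru^2}\Big)^2\ket j .
\]
For each eigenvalue $r$ of $R$,
\begin{align*}
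\int_1^\infty\Big[\frac1{1+u}-\frac1{2u^2}-\frac1u\Big(\frac{4ru^2}{1+4ru^2}\Big)^2\Big]du
&=-\ln2-\frac12+\frac12\Big[\ln\frac{1+4r}{4r}+\frac1{1+4r}\Big]\\
&\geq-\frac12\ln r-2\ln2,
\end{align*}
where we used $\ln c+1/c\geq1$ with $c=1+4r$. This proves Eq.~(\ref{claim}).

Multiply Eq.~(\ref{claim}) by $x_j^2$ and sum over $j$. The result is
\[
1-\tfrac12D(\rho\|\tau^2)\geq\tfrac14D(\rho\|\omega^2)-2 .
\]
By Lemma 3 the left side is at most $1+\gamma/2$.\done

\pf[Proof of Proposition 2] Take $\omega_1$ and $\omega_2$ from Lemma 4. Lemmas 1(a) and 2 give $\log\sqrt F\geq-\gamma-(2\gamma+12)$, that is, $G\leq6\gamma+24$. For $\gamma\geq0.26$ this implies $G\leq100\gamma$.

Lemma 3 with $\tau=x_i/\|x_i\|_-$ gives $\|x_i\|_-\geq2^{-\gamma/2}$, which is the bound on $Z$.

It remains to treat $\gamma\leq0.26$. By duality we can choose new Hermitian operators $\omega_i$ with
\[
\|\omega_i\|_2\leq\|\omega_i\|_+\leq1,\qquad\Tr\omega_ix_i\geq2^{-\gamma/2}.
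\]
By Lemma 1(b), $f_\Lambda$ is a bilinear form of norm at most one on the real Hilbert spaces of Hermitian operators. Dilating the associated contraction, we can embed both spaces isometrically in one Hilbert space in which $f_\Lambda$ is the inner product. Extend $\omega_1^{(t_1)}$ and $\omega_2^{(t_2)}$ to unit vectors along new orthogonal directions. The triangle inequality for angles, applied along the chain $\omega_1^{(t_1)},x_1^{(t_1)},x_2^{(t_2)},\omega_2^{(t_2)}$, gives
\[
\arccos f_\Lambda(\omega_1^{(t_1)},\omega_2^{(t_2)})\leq\arccos f_\Lambda(x_1^{(t_1)},x_2^{(t_2)})+2\arccos2^{-\gamma/2}.
\]
The left side is at least $\theta=\arccos\sqrt F$ by Lemma 1(a). Lemma 2, applied to $x_1$ and $x_2$, gives $\sup f_\Lambda(x_1^{(t_1)},x_2^{(t_2)})\geq2^{-\gamma}$. Since $\arccos e^{-a}\leq\sqrt{2a}$ for $a\geq0$,
\[
\theta\leq\arccos2^{-\gamma}+2\arccos2^{-\gamma/2}\leq(2+\sqrt2)\sqrt{\gamma\ln2}<1.45 .
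\]
The ratio $-\ln(\cos\theta)/\theta^2$ is increasing on $(0,\pi/2)$. It is below $1.02$ at $\theta=1.45$, because $\cos1.45>0.12$. Hence $G=-2\log\cos\theta\leq2.04\,(2+\sqrt2)^2\gamma\leq24\gamma$.\done

\subsection{States with vanishing remainder}

The sources in the definition of $F$ have unbounded dimension, so the case $F=1$ needs an argument. Let $\kappa$ be the canonical purification $\ket{\sqrt{\rho_{AB}}}$ on $ABA^*B^*$. It satisfies $S(AA^*)=I(AA^*:B)\geq I(A:B)$. We use the following theorem of Zou {\it et al.}~\cite{Zou}. Equality holds here if and only if $\ket\psi=\sum_j\sqrt{p_j}\ket{\psi_j}$, where the $\psi_j$ are triangle states whose supports are mutually orthogonal at each of the three parties.

\stmt{Proposition 3} $G(\psi)=0$ if and only if $\psi$ is a triangle state.

\pf A triangle state has $F=1$. Its $AB$ marginal is $\rho_{A_2}\otimes\ket\alpha\bra\alpha_{A_1B_2}\otimes\rho_{B_1}$ up to local isometries, so its canonical purification has two properties. (i) The marginal on $A^*B$ is a product state. (ii) The marginal on $ABA^*$ is obtained from the marginal on $AB$ by a channel on $A$, which discards $A_2$ and prepares $A_2A_2^*A_1^*$.

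Now let $F(\psi)=1$. Dilating the local channels, we find triangle states $\phi_m$ on $(AE_A)(BE_B)(CE_C)$ and unit vectors $\chi_m$ on $E_AE_BE_C$ with $\|\phi_m-\psi\otimes\chi_m\|\to0$. Consider the marginals of $\phi_m$ and $\psi\otimes\chi_m$ on $AE_ABE_B$. The distance between their canonical purifications tends to zero, by the Powers--St\o rmer inequality $\|\sqrt P-\sqrt Q\|_2^2\leq\|P-Q\|_1$. The second of these purifications has $\kappa$ as a tensor factor.

Discard all the environments. Property (i) for $\phi_m$ shows that $\kappa_{A^*B}$ is a limit of product states, hence a product state. Property (ii) gives channels $\mathcal R_m:A\to AA^*$ with $(\mathcal R_m\otimes\id)(\rho_{AB})\to\kappa_{ABA^*}$. Explicitly, $\mathcal R_m$ appends the $E_A$ marginal of $\chi_m$, applies the channel in (ii), and discards $E_AE_A^*$. Data processing and continuity on the fixed space $ABA^*$ imply $I(AA^*:B)\leq I(A:B)$.

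Thus $\psi$ has the decomposition quoted above. In $\kappa$, both $A^*$ and $B$ then carry the label $j$, with distribution $p_j$. They are in a product state, so only one $p_j$ is nonzero.\done

\section{Polygamy of entanglement of purification}

\subsection{Pure tripartite states}

\stmt{Theorem 1} Every tripartite pure state $\psi$ satisfies
\begin{align}
E_p(A:B)+E_p(A:C)&\geq E_p(A:BC)+\frac{G(\psi)}2,\label{T1}\\
E_p^\infty(A:B)+E_p^\infty(A:C)&\geq E_p^\infty(A:BC)+\max\Big\{\frac{G(\psi)}{100},\ \frac{G(\psi)}6-4\Big\},\label{T2}\\
E_p^\infty(A:B)+E_p^\infty(A:C)&\geq E_p^\infty(A:BC)-\log Z(A:B)-\log Z(A:C).\label{T3}
\end{align}
Moreover, the following are equivalent: (a) the polygamy gap of $E_p^\infty$ vanishes; (b) $E_p^\infty(A:B)=I(A:B)/2$; (c) $\psi$ is a triangle state.

\pf Apply Propositions 1 and 2 to the pairs $A:B$ and $A:C$, and insert the results in Eq.~(\ref{gaps}). For Eq.~(\ref{T3}), the two bounds used are $g^\infty(A:B)\geq-2\log Z(A:C)$ and $g^\infty(A:C)\geq-2\log Z(A:B)$.

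By Eq.~(\ref{gaps}), (a) implies (b). By Propositions 2 and 3, (b) implies (c). For a triangle state, the purification with $A'=C_1$ and $B'=C_2$ has $S(AA')=I(A:B)/2$. Hence $g^\infty(A:B)=0$, and likewise $g^\infty(A:C)=0$, so (c) implies (a).\done

In operational terms, a regularized polygamy gap of $\epsilon$ ebits guarantees a single-copy network fidelity $F\geq2^{-100\epsilon}$, whatever the dimensions.

\medskip\noindent\textit{Examples of exact values}: For the qubit GHZ state, $Z(A:B)=Z(A:C)=2^{-1/2}$. Its polygamy gap is at most one, since $E_p^\infty\leq S(A)=1$, so Eq.~(\ref{T3}) is an equality. Every tripartite pure stabilizer state of qubits is locally equivalent to a product of $m$ GHZ states, Bell pairs and unentangled qubits~\cite{BFG}. Bell pairs and unentangled qubits have $Z=1$ and zero gap. As $Z$ is multiplicative and $E_p^\infty$ is subadditive, Eq.~(\ref{T3}) is an equality, with gap $m$, for all these states.

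\medskip\noindent\textit{Optimality of the linear dependence}: Let $\ket\psi=\sum_i\sqrt{p_i}\ket{iii}$. Both polygamy gaps are at most the Shannon entropy $H(p)$. Local measurements on a network state $\eta$ obey the quantum Finner inequality $P(a,b,c)\leq\sqrt{P_A(a)P_B(b)P_C(c)}$~\cite{Renou}. The triangle inequality and H\"older's inequality then give
\[
\bra\psi\eta\ket\psi^{1/2}\leq\sum_ip_i^{1/2}\,[P_A(i)P_B(i)P_C(i)]^{1/4}\leq\Big(\sum_ip_i^2\Big)^{1/4},
\]
so $G\geq-\frac12\log\sum_ip_i^2$. For uniform $p$ on $d$ outcomes, the gaps are at most $\log d\leq2G$. For $p=(1-\epsilon,\epsilon)$ they are $O(\epsilon\log\frac1\epsilon)$, while $G$ is at least of order $\epsilon$. A universal remainder $cG^\alpha$ with $c>0$ must therefore have $\alpha=1$ and $c\leq2$.

\subsection{Mixed states}

Bagchi and Pati proved polygamy for mixed states with $S(A|B)+S(A|C)=0$~\cite{BP}. Our bounds allow this sum to be positive. For a mixed state let $G(\rho_{ABC})=-\log\sup_\eta\|\sqrt{\rho_{ABC}}\sqrt\eta\|_1^2$, with the supremum over network states.

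\stmt{Corollary 1} Every tripartite state satisfies
\[
E_p(A:B)+E_p(A:C)\geq E_p(A:BC)+\tfrac12G(\rho_{ABC})-\tfrac12[S(A|B)+S(A|C)].
\]
The same holds for $E_p^\infty$ with $G/100$ in place of $G/2$. In particular, $E_p$ is polygamous whenever $S(A|B)+S(A|C)\leq G(\rho_{ABC})$.

\pf Purify $\rho_{ABC}$ and give the purifying system to Charlie. Discarding it maps network states to network states and cannot lower the fidelity. Proposition 1 thus gives $E_p(A:B)\geq\frac12I(A:B)+\frac14G(\rho_{ABC})$. Giving the purifying system to Bob yields the same bound for $A:C$. Add the two bounds and use $E_p(A:BC)\leq S(A)$. For $E_p^\infty$, use Proposition 2 instead.\done

\section{Implications for the quantum advantage of dense coding}

The quantum advantage of dense coding is $\Delta(B\rangle A)=S(A)-\inf_\Lambda S[(\id_A\otimes\Lambda)\rho_{AB}]$, where $\Lambda$ runs over channels on $B$. Let $\Delta^\infty$ be its regularization. Horodecki and Piani~\cite{HP} showed that $\Delta(B\rangle A)+E_p(A:C)=S(A)$ for pure states. Bagchi and Pati deduced that $\Delta$ and $\Delta^\infty$ are monogamous on these states~\cite{BP}.

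\stmt{Corollary 2} Every tripartite pure state satisfies
\[
\Delta^\infty(B\rangle A)+\Delta^\infty(C\rangle A)+\frac{G(\psi)}{100}\leq\Delta^\infty(BC\rangle A).
\]
The same holds for $\Delta$ with $G/2$. In either case, the two separate advantages add up to the joint advantage exactly for triangle states.

\pf Apply the identity of Ref.~\cite{HP} to $\psi^{\otimes n}$, and note that $\Delta^\infty(BC\rangle A)=S(A)$. Then $\Delta^\infty(BC\rangle A)-\Delta^\infty(B\rangle A)-\Delta^\infty(C\rangle A)$ is the polygamy gap of $E_p^\infty$. The case $n=1$ gives the corresponding identity for $\Delta$ and $E_p$. Theorem 1 now applies.\done

\section{Conclusions and Outlook}

We have shown that the polygamy gap of entanglement of purification is at least a universal multiple of the network entanglement $G$ of one copy of the state. Collective purification of many copies cannot remove this remainder. Consequently, a state can be prepared with sublinear communication at the rate of $I(A:B)/2$ ebits only if its purification is a triangle state.

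The linear dependence on $G$ is optimal, but we do not claim that the constants are. The best coefficient lies between $1/2$ and $2$ for $E_p$, and between $1/100$ and $2$ for $E_p^\infty$. Determining these coefficients, and extending the result to networks with more parties, are left open.

\begin{thebibliography}{99}
\bibitem{Terhal} B. M. Terhal, M. Horodecki, D. W. Leung, and D. P. DiVincenzo, J. Math. Phys. \textbf{43}, 4286 (2002).
\bibitem{BP} S. Bagchi and A. K. Pati, Phys. Rev. A \textbf{91}, 042323 (2015); arXiv:1502.01272.
\bibitem{Zou} Y. Zou, K. Siva, T. Soejima, R. S. K. Mong, and M. P. Zaletel, Phys. Rev. Lett. \textbf{126}, 120501 (2021); arXiv:2011.11864, Theorems 2 and 4.
\bibitem{Chen} J. Chen and A. Winter, arXiv:1206.1307.
\bibitem{KN} Z. Baghali Khanian and A.-R. Negari, arXiv:2610.03630.
\bibitem{Krohn} A. Krohn-Grimberghe, arXiv:2609.29539.
\bibitem{LS} J. Levin and G. Smith, arXiv:1906.10150.
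\bibitem{AFLR} C. Akers, T. Faulkner, S. Lin, and P. Rath, Phys. Rev. D \textbf{109}, L101902 (2024).
\bibitem{Couch} J. Couch, P. Nguyen, S. Racz, G. Stratis, and Y. Zhang, Phys. Rev. A \textbf{109}, 022426 (2024).
\bibitem{Navascues} M. Navascu\'es, E. Wolfe, D. Rosset, and A. Pozas-Kerstjens, Phys. Rev. Lett. \textbf{125}, 240505 (2020).
\bibitem{Kraft} T. Kraft, S. Designolle, C. Ritz, N. Brunner, O. G\"uhne, and M. Huber, Phys. Rev. A \textbf{103}, L060401 (2021).
\bibitem{Xu} Z.-P. Xu, J. I. de Vicente, L.-L. Sun, and S. Yu, Quantum \textbf{9}, 1736 (2025).
\bibitem{Wilde} M. M. Wilde, Proc. R. Soc. A \textbf{471}, 20150338 (2015).
\bibitem{Hayashi} M. Hayashi, J. Phys. A \textbf{35}, 10759 (2002).
\bibitem{KRS} R. K\"onig, R. Renner, and C. Schaffner, IEEE Trans. Inf. Theory \textbf{55}, 4337 (2009).
\bibitem{Rains} E. M. Rains, IEEE Trans. Inf. Theory \textbf{47}, 2921 (2001).
\bibitem{PVP} M. B. Plenio, S. Virmani, and P. Papadopoulos, J. Phys. A \textbf{33}, L193 (2000).
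\bibitem{BFT} M. Berta, O. Fawzi, and M. Tomamichel, Lett. Math. Phys. \textbf{107}, 2239 (2017).
\bibitem{BFG} S. Bravyi, D. Fattal, and D. Gottesman, J. Math. Phys. \textbf{47}, 062106 (2006).
\bibitem{Renou} M.-O. Renou, Y. Wang, S. Boreiri, S. Beigi, N. Gisin, and N. Brunner, Phys. Rev. Lett. \textbf{123}, 070403 (2019).
\bibitem{HP} M. Horodecki and M. Piani, J. Phys. A \textbf{45}, 105306 (2012).
\end{thebibliography}

\end{document}
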